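\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}

\newcommand{\NPPP}{\ensuremath{\mathrm{NP}^{\mathrm{PP}}}}
\newcommand{\cqS}{\ensuremath{\mathrm{cq}\text{-}\Sigma_2}}
\newcommand{\TOF}{\mathrm{TOF}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textbf{#1}:\\ \textsc{instance}: #2\\ \textsc{question}: #3\end{minipage}}\end{center}}

\title{On the completeness of quantum circuit minimisation\\ in the counting hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum circuit minimisation asks whether the unitary computed by a given circuit can be implemented with at most $k$ gates. The problem is known to lie in $\mathrm{NP}^{\mathrm{NQP}}=\NPPP$, but the known lower bounds stop at co-NQP, the complexity of testing whether two circuits are equivalent. We close this gap for the Hadamard--Toffoli gate set: the problem is \NPPP-complete under many-one reductions, and therefore hard for the whole polynomial hierarchy. The result persists if NOT, CNOT and diagonal gates are added, so it covers Clifford+$T$ circuits with a native Toffoli gate. When a small constant error is tolerated, we prove that the problem is complete for \cqS, a quantum analogue of $\Sigma_2^p$. Both results come from one reduction, which adapts to quantum circuits a technique designed for fortification-interdiction games with unit costs.
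\end{abstract}

\section{Introduction}

Minimising a circuit is a game with two levels. A designer proposes a small circuit, and an opponent then tries to show that it differs from the given one. For Boolean formulas this game was among the motivations for the polynomial hierarchy~\cite{MS}, and its completeness for the second level took decades to establish. It was obtained for disjunctive normal forms in~\cite{Umans}, for general formulas under Turing reductions in~\cite{BU} and under many-one reductions in~\cite{Jaakkola}, and very recently for Boolean circuits in~\cite{S2D}.

Reducing the number of gates is also a central task in the compilation of quantum circuits. Here the opponent's problem alone is much harder. Deciding whether two circuits differ is complete for the class NQP~\cite{Tanaka}, which equals $\mathrm{coC_=P}$~\cite{FGHP}, and deciding whether they are far apart is QMA-complete~\cite{JWB}. Guessing the smaller circuit thus places exact minimisation in $\mathrm{NP}^{\mathrm{NQP}}$, which coincides with the class \NPPP{} of the counting hierarchy~\cite{Toran}. Van de Wetering and Amy~\cite{WA} gave this upper bound for the $T$-count, together with NP-hardness results for several cost measures. Kjelstr{\o}m, Pavlogiannis and van de Pol~\cite{KPP} then proved co-NQP-hardness results for exact optimisation over gate sets that implement the Hadamard and Toffoli gates. To the best of our knowledge, the gap between co-NQP and $\mathrm{NP}^{\mathrm{NQP}}$ has not been closed for any gate set or cost measure. It was therefore open whether the designer's choice adds anything to the difficulty of the equivalence test.

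The main obstacle is that all gates cost the same, so nothing obliges a small circuit to resemble the one built by a reduction. Boggio Tomasaz, Carvalho, Cordone and Hosteins~\cite{BCCH} met the same symmetry in fortification-interdiction games with unit costs. They restore an order of priority among the elements, for instance by attaching to them bundles of auxiliary vertices of very different sizes, and they choose budgets that these priorities exhaust. A player is then left with one binary choice for each variable of a quantified formula.

We follow this plan. Our bundles consist of \emph{probes}, which are gates that copy an intermediate value to a fresh qubit. The device of turning intermediate values into outputs comes from the work of Ilango, Loff and Oliveira on multi-output Boolean circuits~\cite{ILO}. In the quantum setting it raises a new difficulty, since a probe disturbs the state that it reads and destroys the interference on which counting hardness rests. We therefore place the probes under the control of additional qubits. The branches in which some probes are on force the structure of the circuit, apart from a list of binary choices. In the branch where all of them are off, the computation runs undisturbed and these choices decide whether its result is correct.

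\paragraph{Paper contributions:}
Call a finite gate set \emph{admissible} if it contains the Hadamard gate $H$ and the Toffoli gate $\TOF$, and each of its other members is $X$, $\CNOT$ or a diagonal gate with algebraic entries. Examples are $\{H,\TOF\}$ and $\{H,X,Z,S,S^\dagger,T,T^\dagger,\CNOT,\TOF\}$. For every admissible gate set, we prove:
\begin{itemize}
\item The \NPPP-completeness of minimising the number of gates under exact equivalence (Theorem~\ref{thm:exact}), which matches the known upper bound.
\item The completeness of the same problem with a small constant error for the class \cqS{} of Gharibian and Kempe~\cite{GK} (Theorem~\ref{thm:approx}).
\end{itemize}
The cost measure is the total number of gates, and the smaller circuit acts on the same qubits as the given one. We do not settle the $T$-count, or the case of gate sets without a native Toffoli gate.

\paragraph{Paper Organisation}
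Section~\ref{sec:SI} introduces an intermediate problem on circuits with optional gates. Section~\ref{sec:exact} reduces it to exact minimisation, with an analysis that tolerates a constant error. Section~\ref{sec:approx} uses this tolerance to classify the approximate problem, and Section~\ref{sec:conclusion} concludes.

Throughout, $\|\cdot\|$ is the operator norm, a circuit and its unitary have the same name, and bits are added modulo~2. We write $\TOF(a,b;q)$ for the Toffoli gate with controls $a,b$ and target $q$.

\section{The Switched Identity Problem}\label{sec:SI}

\paragraph{Problem definition}
A \emph{template} is a circuit made of $H$ gates, $\TOF$ gates and a set $F$ of optional $X$ gates, called \emph{switches}. For $x\in\{0,1\}^F$, let $G_x$ be the unitary obtained by keeping the switches $f$ with $x_f=1$ and deleting the others.

\problem{Switched Identity (SI)}{A template with switch set $F$.}{Is there $x\in\{0,1\}^F$ such that $G_x=I$?}

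The restriction to $H$ and $\TOF$ is harmless, because of the following standard fact.

\begin{lem}\label{lem:library}
The gates $X$ and $\CNOT$, and the reflection $I-2\proj{b}$ about any basis state $b$ of $h$ qubits, have exact circuits over $\{H,\TOF\}$. These circuits use $O(1)$, respectively $O(h)$, gates and borrowed qubits. The borrowed qubits may be in any state and are restored.
\end{lem}
\begin{proof}
Conjugating the target by $H$ exchanges $\TOF$ with $\mathrm{CCZ}$, $\CNOT$ with $\mathrm{CZ}$, and $X$ with $Z$. Since $(ZX)^2=-I$, the circuit $(\mathrm{CCZ}\cdot\TOF)^2$ is a $\mathrm{CZ}$ on the two controls, and $(\mathrm{CZ}\cdot\CNOT)^2$ is a $Z$ on the control. This gives $\CNOT$ and $X$. Up to $X$ and $H$ gates, a reflection is a NOT gate with $h-1$ controls, which takes $O(h)$ Toffoli gates and borrowed qubits~\cite[Lemma~7.2]{Barenco}.
\end{proof}

\paragraph{\NPPP-hardness of SI}
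A \emph{test} consists of a circuit $W$ over $\{H,X,\CNOT,\TOF\}$ and two projectors $\Delta,\Delta'$. The circuit acts on an input register $z$ and a work register, and no gate has its target in $z$, so that $W=\sum_z\proj z\otimes W_z$. Each projector requires a given nonempty set of work qubits to be all zero. We set
\[
\lambda(z)=\|\Delta'W_z\Delta\|^2
\]
and require that $\lambda(z)\le1/2$ for all $z$. From a test we build a template as follows:
\begin{itemize}
\item We add a register $e$ of the same length as $z$, and enough qubits to be borrowed in Lemma~\ref{lem:library}.
\item We let $R=I-2\Delta$ and $R_z=W_z^\dagger(I-2\Delta')W_z$.
\item The involution $\mathsf A$ applies $R$ to the work register if $z=0$, and does nothing otherwise. The involution $\mathsf B$ maps $\ket{z,e}\otimes\psi$ to $\ket{z,e+z}\otimes R_z\psi$. We write both over $\{H,\TOF\}$.
\item We place four layers of switches on the register $z$, so that for $x=(x_1,x_2,x_3,x_4)$,
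\[
G_x=\mathsf A\,X^{x_4}\,\mathsf B\,X^{x_3}\,\mathsf A\,X^{x_2}\,\mathsf B\,X^{x_1}.
\]
\end{itemize}

\begin{prop}\label{prop:template}
If $\|G_x-I\|<\sqrt2$, then $x=(u,u,u,u)$ for some $u$. For every $x$ of this form,
\[
\|G_x-I\|=4\sqrt{\lambda(u)(1-\lambda(u))}.
\]
\end{prop}
\begin{proof}
The unitary $G_x$ shifts $z$ by $x_1+x_2+x_3+x_4$ and $e$ by $x_2+x_3$. A nonzero shift sends some unit vector to an orthogonal one. The hypothesis therefore gives $x_2=x_3$ and $x_1=x_4$. If $x_1\ne x_2$, then on $z=0$ the first $\mathsf A$ to be applied does nothing, the two copies of $\mathsf B$ cancel, and $G_x$ acts as $R$. This is excluded, since $\|R-I\|=2$.

For $x=(u,u,u,u)$, the unitary $G_x$ is the identity on $z\neq0$ and acts as $RR_uRR_u$ on $z=0$. With $\Pi=W_u^\dagger\Delta'W_u$, we get
\[
\|G_x-I\|=\|RR_u-R_uR\|=4\|\Delta\Pi-\Pi\Delta\|=4\|(I-\Delta)\Pi\Delta\|.
\]
The square of the last norm is $\|M-M^2\|$, where $M=\Delta\Pi\Delta$ is positive semidefinite of norm $\lambda(u)\le1/2$. The formula follows because $\lambda(1-\lambda)$ increases on $[0,1/2]$.
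\end{proof}

Tor\'an~\cite{Toran} proved that $\NPPP=\exists\cdot\mathrm{C_=P}$. Hence the following problem is \NPPP-complete under many-one reductions:

\problem{Existential Balanced Circuit (EBC)}{A Boolean circuit $\varphi(z,y)$.}{Is there $z$ such that $\varphi(z,y)=1$ for exactly half of the assignments $y$?}

\begin{thm}\label{thm:SI}
SI is \NPPP-hard, even for templates given with a test from which they are built.
\end{thm}
\begin{proof}
Given $\varphi$, let $W$ apply $H$ to the qubits holding $y$ and to one extra qubit. It then computes $\varphi(z,y)$ reversibly on further work qubits, applies $Z=HXH$ to the result, undoes the computation, and applies $H$ to $y$ again. Let $\Delta=\Delta'$ require all work qubits to be zero. Then
\[
\lambda(z)=\frac12\Bigl(2^{-|y|}\sum_y(-1)^{\varphi(z,y)}\Bigr)^2\le\frac12 .
\]
By Property~\ref{prop:template}, some $G_x$ is the identity if and only if some $\lambda(z)$ vanishes, that is, if and only if $\varphi$ is a \emph{Yes} instance of EBC.
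\end{proof}

\section{The Quantum Circuit Minimisation Problem}\label{sec:exact}

Fix an admissible gate set $\mathcal G$. For two circuits on the same qubits, let $\operatorname{dist}(C,U)=\min_\theta\|C-e^{\mathrm i\theta}U\|$.

\problem{Quantum Circuit Minimisation (QCM)}{A circuit $U$ over $\mathcal G$ and an integer $k$.}{Is there a circuit $C$ over $\mathcal G$, on the same qubits and with at most $k$ gates, such that $\operatorname{dist}(C,U)=0$?}

We first set up the language in which an arbitrary circuit will be analysed. We then give the reduction from SI, and finally show that any circuit within the budget reveals a setting of the switches.

\subsection{Segments and observables}

We refer to $X$, $\CNOT$ and $\TOF$ as \emph{NOT gates}. A NOT gate or an $H$ gate has one target, and a diagonal gate has none. Every gate commutes with the Pauli operator $Z_q$ unless $q$ is its target.

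The gates with target $q$ cut the wire $q$ into \emph{segments}. The \emph{observable} of a segment is $B^\dagger Z_qB$, where $B$ is any prefix of the circuit that stops within the segment. It does not depend on the choice of $B$, and it is a traceless Hermitian involution. Suppose that a gate ends a segment with observable $A$ and starts one with observable $A'$. If the gate is $H$, then $AA'=-A'A$. If it is a NOT gate whose controls lie on segments with observables $A_h$, then
\begin{equation}\label{eq:not}
AA'=I-2\prod_h\frac{I-A_h}{2}.
\end{equation}
The right-hand side is $-I$ for $X$ and $A_1$ for $\CNOT$. For $\TOF$ it has normalised trace $1/2$.

A qubit that is never a target can be \emph{fixed} to~1, which means restricting every gate to the subspace where this qubit is~1. The NOT gates that it controls lose that control, and the statements above apply to the remaining wires.

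We will use two simple ways of separating unitaries $A$ and $A'$:
\begin{itemize}
\item[(S1)] If some unitary $S$ anticommutes with $A$ and commutes with $A'$, then $\|A-A'\|\ge1$. Indeed, $(A-A')-S(A-A')S^\dagger=2A$.
\item[(S2)] If $A$ has zero partial trace over a register on which $A'$ acts trivially, then $\|A-A'\|\ge1$. Indeed, the normalised partial trace does not increase the norm.
\end{itemize}

\begin{lem}\label{lem:sign}
Let $0\le\delta\le1/100$. Consider two tuples of traceless Hermitian involutions, both satisfying~\eqref{eq:not} with the same number of controls, at most two. It is impossible that one member of the second tuple is within $4\delta$ of the negative of its counterpart while every other member is within $4\delta$ of its counterpart.
\end{lem}
\begin{proof}
Negating one member changes one side of~\eqref{eq:not} by an operator of norm~2. Each of the at most four members contributes an error of at most $4\delta$, and $16\delta<2$.
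\end{proof}

\subsection{The reduction from Switched Identity}

Take a template built from a test. We call its $n$ qubits the \emph{data} qubits. For each $x\in\{0,1\}^F$ we define a circuit $C_x$ over $\{H,\TOF\}$, listing gates in the order of execution.
\begin{itemize}
\item \emph{The core.} We keep the $H$ gates of the template. We precede each Toffoli gate by two $H$ gates on its first control. We replace each switch $f$, acting on a qubit $q$, by two consecutive copies of the \emph{flip gadget}
\[
H_q,\quad H_q,\quad \TOF(r,a_{f,K};q),\quad H_q,\quad H_q .
\]
The middle gate is called a \emph{flip}, and its controls are introduced next. Let $t$ be the number of gates in the core. We number the segments of the data wires from $1$ to $n+t$: first the $n$ initial ones, then the others in the order in which they start.

\item \emph{The classical qubits.} We set
\[
K=t+1,\qquad \ell=|F|(4K+1),\qquad \Gamma=\ell+t+1,
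\]
and we add qubits $r,r'$, $c_1,\dots,c_K$, $d_1,\dots,d_\Gamma$ and, for each $f\in F$, qubits $a_{f,0},\dots,a_{f,K}$.

\item \emph{The ladders.} For each switch $f$, omitting the index $f$, let $L_0=\TOF(r,r';a_0)$. For $1\le h\le K$, let $L_h$ be the sequence
\[
\TOF(r,a_{h-1};a_h),\ \TOF(c_h,a_{h-1};a_h),\ L_{h-1},\ \TOF(c_h,a_{h-1};a_h),\ \TOF(r,a_{h-1};a_h).
\]
The \emph{ladder} of $f$ is $L_K$, a variant of the network in~\cite[Lemma~7.2]{Barenco}. We place it between the two flip gadgets of $f$ if $x_f=1$, and after the second one if $x_f=0$. The ladders have $\ell$ gates in total.

\item \emph{The probes.} For each $m\in\{1,\dots,\Gamma\}$ we add the following probes \emph{of index $m$}. The target of each one is a fresh \emph{probe qubit}.
\begin{itemize}
\item Just after each ladder gate, with target $a$, we add a gate $\TOF(d_m,a;s)$.
\item At the start of each data segment $j$, on the wire $q$, we add a gate $\TOF(c_i,q;s_{i,j,m})$ for each $i\in\{1,\dots,K\}$.
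\end{itemize}
A probe \emph{reads} the segment on which its second control lies.

\item \emph{The budget.} If $p$ is the number of probes, we set $k=p+\ell+t$. This is the number of gates of every $C_x$.

\item \emph{The given circuit.} A basis state $\beta$ of the classical qubits is \emph{active} if $r=r'=1$ and $c_1=\dots=c_K=0$. Let $\Lambda$ apply $G_0^{-1}$ to the data when $\beta$ is active, and do nothing otherwise. We set $U=C_0\Lambda$.
\end{itemize}

The reduction is polynomial. Indeed, $G_0^{-1}=\mathsf{BABA}$ and $\mathsf B^2=I$, so $\Lambda$ is obtained by conditioning only the two reflections $\mathsf A$ on $\beta$ being active. Lemma~\ref{lem:library} gives circuits for these, with probe qubits as the borrowed qubits.

A \emph{branch} is a pair $(\beta,\xi)$ with $\xi\in\{0,1\}^p$. It stands for the state $\ket{\beta,\xi}$ in which the classical qubits hold $\beta$ and each probe qubit $s$ holds $H\ket{\xi_s}$. A circuit $C$ \emph{respects branches} if it maps $\ket{\beta,\xi}\otimes\psi$ to $\ket{\beta',\xi}\otimes C[\beta,\xi]\psi$, where $\beta\mapsto\beta'$ is a permutation and $C[\beta,\xi]$ is a unitary on the data. An operator that preserves each branch is \emph{block diagonal}. If each of its blocks is $\pm I$, with a sign depending only on $\beta$, we call it a \emph{function of $\beta$}.

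Every prefix of $C_x$ respects branches. In a given branch, the probes of the ladders contribute a sign, which is $+1$ if their bits $\xi_s$ are zero. The probes of the data segment $j$ apply $Z^{\sigma_j}$ to that segment, where $\sigma_j=\sum_{i,m}c_i\,\xi_{s_{i,j,m}}$. We call $\sigma_j$ the \emph{mask} of the segment.

\begin{prop}\label{prop:ladder}
The ladder of $f$ adds $1$ to $a_{f,K}$ if $\beta$ is active, and adds $0$ otherwise. The $\ell$ segments started by ladder gates have observables that are pairwise distinct functions of $\beta$. These \emph{ladder observables} do not involve $d_1,\dots,d_\Gamma$, and none of them equals an operator $Z_q$.
\end{prop}
\begin{proof}
Let $\nu_h=rr'\prod_{i\le h}(1+c_i)$. By induction, $L_h$ adds $(r+c_h)\nu_{h-1}=\nu_h$ to $a_h$, which gives the first claim. When $r=r'=1$, the wire $a_0$ takes the new value $a_0+1$. For $h\ge1$, the wire $a_h$ successively takes the values
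\[
a_h+a_{h-1},\qquad a_h+(1+c_h)a_{h-1},\qquad a_h+a_{h-1}+c_h\nu_{h-1},\qquad a_h+\nu_h .
\]
These four functions are distinct, and none is a single variable. Functions on different wires are distinguished by the last variable $a_{f,h}$ on which they depend.
\end{proof}

\begin{prop}\label{prop:yes}
For every $x$ we have $\|C_x-U\|=\|G_x-I\|$. The unitary $U$ commutes with all $Z_{c_i}$, all $Z_{d_m}$, and $X_s$ for every probe qubit $s$. If the probe with target $s$ has first control $g$ and reads a segment of $C_0$ with observable $Y$, then
\begin{equation}\label{eq:probe}
U^\dagger Z_sU=Z_s\Bigl(I-2\,\frac{I-Z_g}{2}\cdot\frac{I-Y}{2}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
The permutation of the classical states and the signs produced by the probes of the ladders do not depend on $x$. If $\beta$ is not active, each ladder leaves $a_{f,K}$ unchanged, so $C_x$, $C_0$ and $U$ agree. If $\beta$ is active, all masks vanish and the two gadgets of $f$ together apply $X^{a_{f,K}}X^{a_{f,K}+x_f}=X^{x_f}$. Up to the common sign, $C_x$ then applies $G_x$ and $U$ applies $I$. This proves the first claim.

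The commutation relations hold for $\Lambda$ and for each gate of $C_0$. Equation~\eqref{eq:probe} holds for $C_0$ by~\eqref{eq:not}, so it suffices to check that its right-hand side commutes with $\Lambda$. If $g=d_m$, then $Y$ is a function of $\beta$. If $g=c_i$, then the product of the two projectors is supported on $c_i=1$, where $\Lambda$ is the identity.
\end{proof}

Let $Y_j$ be the observable of the data segment $j$ in $C_0$. It is block diagonal with traceless blocks. For a fixed $\beta$, its block depends only on the masks, and we denote it by $y_j(\sigma)$. If $j$ is started by a flip of the switch $f$, we call $\{j-1,j\}$ a \emph{twin pair}. In that case
\begin{equation}\label{eq:twin}
Y_{j-1}Y_j=(-1)^{r\,a_{f,K}} .
\end{equation}
The next property says that the masks destroy all other short relations.

\begin{prop}\label{prop:indep}
Fix $\beta$. Let $J$ be a set of two or three data segments that is not a twin pair, and let $M(\sigma)$ be the product of the $y_j(\sigma)$, $j\in J$, in any fixed order. For each $\gamma\in\{1,-1\}$ there is $\sigma$ with $\|M(\sigma)-\gamma I\|\ge1$.
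\end{prop}
\begin{proof}
Replace each segment started by a flip by its twin. This changes $M$ by a sign independent of $\sigma$. If some index now occurs twice, then $|J|=3$ and $M$ is conjugate, up to sign, to a single $y_j$. It is then traceless and the claim follows. We may thus assume that the indices are distinct. Let $j$ be the largest. If $j\le n$, then $M$ is again traceless. In the remaining cases we find two values of $M$ at distance~2, which suffices.

A mask can be moved to the end of its segment. Toggling it therefore leaves unchanged the observables of all segments that start before that end. If $j$ is started by $H$, toggling the mask of the preceding segment on the same wire negates $y_j$ and fixes $y_1,\dots,y_{j-1}$. So it negates $M$.

Otherwise, $j$ is started by a Toffoli gate of the template. Its first control lies on the segment $j-1$, and its second control on a segment $h<j-2$. Toggling $\sigma_{j-2}$ negates $y_{j-1}$ and fixes $y_1,\dots,y_{j-2}$. By~\eqref{eq:not}, it replaces $y_j$ by $y_jy_h$. The change in $M$ has norm $\|I\pm y_h\|=2$.
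\end{proof}

\begin{prop}\label{prop:gadget}
Fix $\beta$. Let $\{j-1,j\}$ be a twin pair, and let $j_0$ be the segment that precedes $j-2$ on its wire.
\begin{itemize}
\item[(a)] Toggling both $\sigma_{j_0}$ and $\sigma_{j-1}$ negates $y_{j-2}$ and fixes every other $y_h$.
\item[(b)] Toggling both $\sigma_{j-2}$ and $\sigma_{j+1}$ negates $y_{j-1}$ and $y_j$ and fixes every other $y_h$.
\item[(c)] Toggling $\sigma_{j-2}$ negates $y_j$, and toggling $\sigma_j$ negates $y_{j+1}$.
\end{itemize}
\end{prop}
\begin{proof}
The segments $j-2,\dots,j+1$ lie inside one flip gadget, where no other core gate intervenes. An inserted $Z$ becomes $X$ when it crosses the next $H$. Up to sign, this $X$ commutes with masks and flips, and it negates the observable of every segment that it enters. At the following $H$ it becomes $Z$ again. In (a) and (b), the second toggled mask cancels it at that point.
\end{proof}

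\subsection{The structure of circuits within the budget}

In this subsection, $C$ is any circuit over $\mathcal G$ with at most $k$ gates such that $\|C-e^{\mathrm i\theta}U\|\le\delta$, where $0\le\delta\le1/100$. We say that two operators are \emph{close} if their distance is at most $2\delta$. The last observable $C^\dagger Z_qC$ of each wire $q$ is close to $U^\dagger Z_qU$.

We first show that the three levels of the construction (probes, ladders and core) successively use up the whole budget.

\begin{lem}\label{lem:budget}
The circuit $C$ has no diagonal gate, and there are indices $m$ and $i$ such that $d_m$ and $c_i$ are never targets in $C$. After fixing these two qubits to~$1$, the following hold.
\begin{itemize}
\item For each $j\le n+t$, the qubit $s_{i,j,m}$ is the target of a single gate, which is a $\CNOT$. Let $j'$ be the segment of $C$ on which its control lies. The segments $j'$ are distinct.
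\item The observable of each segment of $C$ is close to an operator, called its \emph{model}, in one of three ways:
\begin{itemize}
\item[\textup{(P)}] the segment is the first or last one of a probe wire $s$, and its model is $Z_s$ or $U^\dagger Z_sU$;
\item[\textup{(C)}] its model is a function of $\beta$;
\item[\textup{(D)}] the segment is some $j'$, and its model is $Y_j$.
\end{itemize}
\end{itemize}
\end{lem}
\begin{proof}
By~\eqref{eq:probe}, $\|U^\dagger Z_sU-Z_s\|=2$, so every probe qubit $s$ is the target of some gate of $C$. Set aside the last such gate for each $s$, and call all other gates \emph{free}. There are at most $\ell+t<\Gamma$ free gates. Hence, for some $m$, no free gate targets $d_m$ or a probe qubit of index $m$. Then $d_m$ is never a target, and we fix it to~1.

We claim the following. Take a probe of index $m$ whose first control has been fixed. Let $s$ be its target and $Y$ the observable that it reads in $C_0$. Then the only gate of $C$ with target $s$ has become a $\CNOT$, and the observable of its control is close to $Y$.

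Indeed, by~\eqref{eq:probe}, the product $Z_s\cdot C^\dagger Z_sC$ is close to $Y$, which is a traceless Hermitian involution. If the gate were $H$, this product would be anti-Hermitian, and so at distance at least~1 from $Y$. If it were $X$ or $\TOF$, the product would have normalised trace $-1$ or $1/2$. This proves the claim. Note also that $Y$ commutes with $X_{s'}$ for every probe qubit $s'$, whereas $Z_{s'}$ and $U^\dagger Z_{s'}U$ anticommute with it. By (S1), the control segment is not of kind~(P).

Apply the claim to the probes of the ladders. By Property~\ref{prop:ladder}, the ladder observables are at distance~2 from each other and from every $Z_q$. We thus obtain $\ell$ distinct segments of kind~(C), each started by a free gate. At most $t$ free gates remain.

If some $c_i$ is a target, the last gate on its wire starts a segment with observable close to $Z_{c_i}$. That gate must be one of the remaining free gates. Since $K>t$, some $c_i$ is never a target, and we fix it to~1 as well.

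Now apply the claim to the qubits $s_{i,j,m}$, which gives the segments $j'$. Since $c_i=1$, every mask vector occurs in some branch. The operators $Y_j$ are therefore pairwise at distance at least~1, by Property~\ref{prop:indep} and, for twins, by~\eqref{eq:twin} with $r=a_{f,K}=1$. So the $n+t$ segments $j'$ are distinct. None of them is of kind~(P), and by (S2) none is of kind~(C), which includes the initial segments of the classical wires. Each $j'$ is consequently one of the $n$ initial data segments, or is started by one of the at most $t$ remaining free gates. All these possibilities must then occur, which accounts for every gate and every segment of $C$.
\end{proof}

From now on, $d_m$ and $c_i$ are fixed whenever we speak of observables. Statements about the wires used by a gate refer to the original circuit $C$.

\begin{lem}\label{lem:roles}
Each probe qubit takes part in exactly one gate of $C$, as the target of a NOT gate. Each gate with a classical target is a NOT gate with only classical controls. In particular, every prefix of $C$ respects branches.
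\end{lem}
\begin{proof}
Let $s$ be a probe qubit. The models of its first and last segments anticommute with $X_s$, and all other models commute with $X_s$. If one of these two segments controlled a gate, the observables at that gate and their conjugates by $X_s$ would contradict Lemma~\ref{lem:sign}.

No gate therefore involves $s$ before the first gate with target $s$. If that gate were $H$, it would start a segment with observable $X_s$. This is impossible, because $X_s$ is at distance at least~1 from every model: use (S1) with $S=X_{s'}$ for kind~(P) on a wire $s'$, (S1) with $S=Z_s$ for kind~(C), and (S2) for kind~(D). So the gate is a NOT gate, and the new observable anticommutes with $X_s$. By (S1), the new segment is the last one of $s$. This proves the first statement.

Suppose that the second statement fails, and consider the first offending gate. The prefix before it respects branches. At that moment, the observables of the classical wires are functions of $\beta$. Those of the data wires have traceless blocks, so their segments are of kind~(D) by (S2). Let $A$ and $A'$ be the old and new observables of the target. The model of $A'$ is of kind (C) or~(D), so it commutes with $A$. By (S1), the gate is not $H$.

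It is thus a NOT gate with a data control, and $A'$ is block diagonal. Comparing with the model, the normalised traces of the blocks of $A'$ are either all within $2\delta$ of $\{1,-1\}$ or all within $2\delta$ of~$0$. Two data controls would give traces $\pm1/2$. One data control and one unfixed classical control would give trace~$0$ in some blocks and $\pm1$ in others. Hence, after fixing, the gate is a $\CNOT$ controlled by some segment $h'$, and it starts a segment $j'$ with $j\ne h$.

It follows that $\|Y_jY_h-A\|\le4\delta$. Since $A$ is a function of $\beta$, Property~\ref{prop:indep} shows that $\{j,h\}$ is a twin pair. By~\eqref{eq:twin}, $Y_jY_h$ then has normalised trace $1/2$. This is a contradiction, since $A$ is traceless.
\end{proof}

By Lemma~\ref{lem:roles} and (S2), the segments of the data wires of $C$ are exactly the segments $j'$. For a mask vector $\sigma$, let $\xi(\sigma)$ assign $\sigma_j$ to $s_{i,j,m}$ for each $j$, and $0$ to all other probe qubits. Let $\beta$ satisfy $d_m=c_i=1$. In the branch $(\beta,\xi(\sigma))$, the circuit $C_0$ has masks $\sigma$. In the same branch, the gates of $C$ with probe targets apply $Z^{\sigma_j}$ to each segment $j'$ and do nothing else. We write $\hat y_j(\sigma)$ for the block of the observable of $j'$ in this branch. It is close to $y_j(\sigma)$.

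We call a NOT gate of $C$ \emph{optional} if it has a data target and no data control. In each branch it acts as $I$ or as $X$.

\begin{lem}\label{lem:optional}
Each gate of $C$ with a data target is an $H$ gate, a Toffoli gate on three data qubits, or an optional gate. For each optional gate there is a twin pair $\{j-1,j\}$ such that:
\begin{itemize}
\item[(i)] the segments that the gate ends and starts are $(j-1)'$ and $j'$, in some order;
\item[(ii)] the segment $v$ that it ends controls no gate with a data target;
\item[(iii)] the segment $v$ is started by an $H$ gate that ends $(j-2)'$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that a gate with a data target has exactly one data control. Choose $\beta$ with $d_m=c_i=1$ for which its classical control, if any, has value~1 at that gate. This is possible because unfixed observables are traceless. By~\eqref{eq:not}, a product of three distinct $\hat y_h(\sigma)$ equals $I$ for all $\sigma$. This contradicts Property~\ref{prop:indep}, since $6\delta<1$.

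Now fix any $\beta$ with $d_m=c_i=1$. At an optional gate, the product of the old and new observables is a sign independent of $\sigma$. Property~\ref{prop:indep} gives~(i).

Suppose that $v$ controls a gate with a data target, necessarily a Toffoli gate on data qubits. The other three segments at that gate lie on other wires, so they differ from $(j-1)'$ and $j'$. Toggling the two masks of Property~\ref{prop:gadget}(b) then contradicts Lemma~\ref{lem:sign}. This proves~(ii).

For (iii), let $\operatorname{start}(h')$ and $\operatorname{end}(h')$ be the positions in $C$ of the gates that start and end a segment $h'$. Since a mask can be moved to the end of its segment,
\begin{equation}\label{eq:causal}
\hat y_h\text{ depends on }\sigma_g\quad\Longrightarrow\quad
g'\text{ ends and }\operatorname{end}(g')\le\operatorname{start}(h').
\end{equation}
By Property~\ref{prop:gadget}(c), $\hat y_j$ depends on $\sigma_{j-2}$ and $\hat y_{j+1}$ depends on $\sigma_j$. Hence
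\begin{equation}\label{eq:order}
\operatorname{end}((j-2)')\le\operatorname{start}(j')<\operatorname{end}(j')\le\operatorname{start}((j+1)').
\end{equation}
Consider the gate that ends $(j-2)'$. It is not optional, by (i), because $j-2$ belongs to no twin pair. It is not a Toffoli gate on data qubits, by Property~\ref{prop:gadget}(a) and Lemma~\ref{lem:sign}. So it is an $H$ gate. Let $h'$ be the segment that it starts. Toggling $\sigma_{j-2}$ negates $\hat y_h$.

Suppose that $h\notin\{j-1,j\}$. By Property~\ref{prop:gadget}(b), toggling $\sigma_{j+1}$ has the same effect on $y_h$ as toggling $\sigma_{j-2}$. It therefore negates $\hat y_h$ up to an error of $4\delta$. Now~\eqref{eq:causal} gives
\[
\operatorname{start}((j+1)')<\operatorname{end}((j+1)')\le\operatorname{start}(h')=\operatorname{end}((j-2)'),
\]
which contradicts~\eqref{eq:order}. So $h'$ is one of $(j-1)'$ and $j'$. It is not the one started by the optional gate, and hence $h'=v$.
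\end{proof}

\begin{lem}\label{lem:extract}
There is $x\in\{0,1\}^F$ such that $\|G_x-I\|\le2\delta$.
\end{lem}
\begin{proof}
Let $\beta_0$ have $r=r'=d_m=1$ and all other classical bits equal to~0. Let $\beta_1$ be the same state with $c_i=1$. The state $\beta_0$ is active, so $U[\beta_0,0]=I$.

When $\xi=0$, the gates of $C$ with probe targets act trivially. By Lemma~\ref{lem:optional}, the data circuits $C[\beta_0,0]$ and $C[\beta_1,0]$ differ only in the behaviour of some optional gates. The first is obtained from the second by inserting an $X$ just before each of these gates. By (ii), such an $X$ can be moved back to the start of the segment $v$. By (iii), it then crosses an $H$ and becomes a $Z$ on the segment $(j-2)'$. Consequently,
\[
C[\beta_0,0]=C[\beta_1,\xi(\sigma)]
\]
for a mask vector $\sigma$ supported on segments that lie between the first two $H$ gates of a flip gadget.

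On $\beta_1$, the unitary $U$ agrees with $C_0$, and all flips act trivially because the bits $a_{f,K}$ are zero. Each nonzero mask turns its gadget into $HZH=X$. Therefore $U[\beta_1,\xi(\sigma)]=G_x$, where $x_f$ is the sum of the masks in the two gadgets of $f$.

Finally, $C$ and $U$ both respect branches and $\delta<\sqrt2$, so they permute the classical states in the same way. Thus $C[\beta_0,0]$ is within $\delta$ of $e^{\mathrm i\theta}I$, and $C[\beta_1,\xi(\sigma)]$ is within $\delta$ of $e^{\mathrm i\theta}G_x$. The triangle inequality concludes the proof.
\end{proof}

\subsection{\NPPP-completeness of QCM}

\begin{thm}\label{thm:exact}
For every admissible gate set, QCM is \NPPP-complete under polynomial-time many-one reductions.
\end{thm}
\begin{proof}
For membership, we may assume that $k$ is less than the size of $U$, and we guess $C$. On $N$ qubits, $\operatorname{dist}(C,U)=0$ if and only if $|\operatorname{tr}(C^\dagger U)|^2=4^N$. The entries of the gates lie in a fixed number field closed under conjugation. After clearing denominators, each coordinate of the trace in an integral basis is a sum, over exponentially many paths, of integers computable in polynomial time. It can therefore be computed with a \#P oracle, and hence with a PP oracle.

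For hardness, take an instance of SI as in Theorem~\ref{thm:SI} and build $(U,k)$ as above. If it is a \emph{Yes} instance, then $G_x=I$ for some $x$. By Property~\ref{prop:yes}, the circuit $C_x$ equals $U$, and it has $k$ gates.

Conversely, if $(U,k)$ is a \emph{Yes} instance of QCM, then Lemma~\ref{lem:extract} with $\delta=0$ gives $x$ such that $G_x=I$.
\end{proof}

The proof also applies if equality is required without a global phase. By Toda's theorem $\mathrm{PH}\subseteq\mathrm{P}^{\mathrm{PP}}$~\cite{Toda}, every problem of the polynomial hierarchy reduces to QCM. Moreover, unless $\mathrm P^{\mathrm{PP}}=\NPPP$, quantum circuits cannot be minimised in polynomial time even with an oracle that computes their amplitudes exactly. The co-NQP lower bound does not exclude such an algorithm, since co-NQP is contained in PP.

\section{The Approximate Quantum Circuit Minimisation Problem}\label{sec:approx}

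\paragraph{Problem definition}
A compiler is often allowed a small error. For constants $0<\varepsilon_1<\varepsilon_2$, this leads to the following promise problem:

\problem{Approximate Quantum Circuit Minimisation (AQCM)}{A circuit $U$ over $\mathcal G$ and an integer $k$.}{Among the circuits $C$ over $\mathcal G$ on the same qubits and with at most $k$ gates, is there one with $\operatorname{dist}(C,U)\le\varepsilon_1$ (\emph{Yes}), or do all satisfy $\operatorname{dist}(C,U)>\varepsilon_2$ (\emph{No})?}

\paragraph{\cqS-completeness of AQCM}
A promise problem is in \cqS{} if it has a polynomial-time quantum verifier that receives a classical proof $z$ and a quantum proof $\psi$ and behaves as follows~\cite{GK}. Let $\rho(z)$ be the maximum over $\psi$ of the probability of rejection. In a \emph{Yes} instance, $\rho(z)\le1/3$ for some $z$. In a \emph{No} instance, $\rho(z)\ge2/3$ for all $z$. Error reduction for QMA~\cite{MW}, applied to the rejecting outcome, shows that $1/3$ and $2/3$ can be replaced by any constants $0<\rho_1<\rho_2<1$.

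\begin{thm}\label{thm:approx}
For every admissible gate set and all constants $0<\varepsilon_1<\varepsilon_2\le1/100$, AQCM is \cqS-complete under polynomial-time many-one reductions.
\end{thm}
\begin{proof}
For membership, we again assume that $k$ is less than the size of $U$. The classical proof describes $C$ and a phase $\theta$ from a grid of mesh at most $(\varepsilon_2-\varepsilon_1)/2$. A Hadamard test on $\psi$ rejects with probability $\|(C-e^{\mathrm i\theta}U)\psi\|^2/4$. The maximum of this probability is at most $(\varepsilon_1+\varepsilon_2)^2/16$ for some classical proof in a \emph{Yes} instance. It exceeds $\varepsilon_2^2/4$ for all classical proofs in a \emph{No} instance. The gap is a positive constant, as required.

For hardness, take a verifier for a problem in \cqS. We reduce its error and write it over $\{H,X,\CNOT,\TOF\}$, using the universality theorem of Shi and Aharonov~\cite{Shi,Aharonov}. This simulation adds one qubit to the quantum proof in order to encode real and imaginary parts, and that encoding preserves the spectrum of the rejection operator. By copying $z$ to work qubits, we ensure that no gate has its target in $z$. We may thus assume that $\rho(z)\le\varepsilon_1^2/8$ for some $z$ in a \emph{Yes} instance, and that $\rho(z)\ge2/3$ for all $z$ in a \emph{No} instance.

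Let $W$ be this verifier together with an $H$ gate on one extra qubit. Let $\Delta$ require the ancillas of the verifier and the extra qubit to be zero. Let $\Delta'$ require the output qubit and the extra qubit to be zero, where output~0 means rejection. This is a test with $\lambda(z)=\rho(z)/2$. We build its template, and then the pair $(U,k)$ of Section~\ref{sec:exact}.

In a \emph{Yes} instance, Properties~\ref{prop:template} and~\ref{prop:yes} give $x$ with $\|C_x-U\|\le4\sqrt{\varepsilon_1^2/16}=\varepsilon_1$.

In a \emph{No} instance, $\lambda(z)\in[1/3,1/2]$ for all $z$. Property~\ref{prop:template} then gives $\|G_x-I\|\ge\sqrt2$ for all $x$. By Lemma~\ref{lem:extract}, no circuit with at most $k$ gates is within distance $1/100$ of $U$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of minimising the number of gates in Hadamard--Toffoli circuits and in their extensions by NOT, CNOT and diagonal gates. The exact problem is \NPPP-complete and the approximate problem is \cqS-complete. In both cases, the search for a small circuit adds a full existential quantifier to the corresponding equivalence test. As in the unit-cost games of~\cite{BCCH}, the proof replaces weights by bundles of graded sizes and a budget that they exhaust. The additional ingredient is that the bundles can be switched off, so that they constrain a quantum computation without disturbing it.

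Several questions remain. Our count of the budget uses the fact that a controlled probe is a single gate. For this reason it does not apply to Clifford+$T$ circuits without a native Toffoli gate, or to measures such as the $T$-count, under which some gates are free. We have also not treated circuit depth, or smaller circuits that use additional ancillas initialised to zero. Finally, our reduction separates $k$ gates from $k+1$ only, and it would be interesting to know whether approximating the minimum within some constant factor remains \NPPP-hard.

\end{document}
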